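\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ls}{L^N_{\mathrm{s}}}
\newcommand{\Lf}{L^N_{\mathrm{f}}}

\title{A single Lyapunov function yields the heavy traffic limit\\
of queue-based random-access algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castiel, Borst, Miclo, Simatos and Whiting proved that a queue-based random-access algorithm on a complete interference graph has a deterministic heavy traffic limit when the exponent $a$ of its activation function is below $1/2$. We give a short proof of their theorem, based on two observations: (1) the Poisson equation of the schedule can be solved in closed form; (2) a weighted squared distance to the limiting trajectory is a Lyapunov function for the averaged dynamics. One application of Dynkin's formula then gives the result. A variant of the argument covers the range $1/2\le a<1$, which these authors left open.

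\medskip\noindent
\emph{MSC:} Primary 60K25; secondary 60K35.\\
\emph{Keywords:} CSMA algorithms, state space collapse, perturbed Lyapunov function.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns $n$ queues that share one channel without central control. A node with a long queue is quick to seize the channel when it is free, and slow to give it back. Between two activity periods the channel stays unused for a short while, and near critical load this lost time drives the growth of the queues. Our purpose is to give an elementary proof of the limit theorem that describes this growth.

\subsection{Context and motivation}

Queue-based versions of the Carrier-Sense Multiple-Access protocol (QB-CSMA) were proposed by Rajagopalan, Shah and Shin~\cite{RSS} as a distributed substitute for Max-Weight scheduling. Their critical behavior on a complete interference graph was identified by Castiel, Borst, Miclo, Simatos and Whiting~\cite{CBMSW}. For activation functions with exponent $a<1/2$, they showed that on the space scale $N$ and the time scale $N^{1+a}$ the queue lengths stay on a half-line, along which they follow an ordinary differential equation (ODE).

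The proof in~\cite{CBMSW} has several layers. The averaging error is first expressed through solutions to Poisson equations and the brackets of associated martingales. These solutions are bounded with a log-Sobolev inequality, which requires a spectral gap estimate, itself derived from a comparison of mixing and hitting times. State space collapse is then obtained from a Kullback--Leibler divergence, and the ODE from Gronwall's lemma. Castiel~\cite{Castiel} later used the same averaging method to derive fluid limits, also under the condition $a<1/2$ in the case of the complete graph. We are not aware of another proof of the heavy traffic theorem.

\subsection{Methodological contribution}

The proof given here consists of two direct computations. First, the transition graph of the schedule is a star, so its Poisson equation has a one-line solution and no mixing estimate is needed. Second, the squared distance to the limiting trajectory, with suitable weights, has an averaged drift that is at most $O(N^{-a})$. This one inequality contains both the state space collapse and the identification of the ODE. We add the solution of the Poisson equation to the squared distance and take expectations at an exit time. No martingale bracket, tightness argument or Gronwall inequality is involved, and the only probabilistic tool is Dynkin's formula on a finite set of states.

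Correcting a Lyapunov function by the solution of a Poisson equation is a classical device, see Blankenship and Papanicolaou~\cite{BP} and Kushner~\cite{Kushner}. Luczak and Norris~\cite{LN} use such correctors for fluid limits of Markov chains. Arapostathis, Pang and Zheng~\cite{APZ} use them to build Lyapunov functions for birth-death processes in an autonomous fast environment. Deducing state space collapse from the drift of a distance is also standard, see Eryilmaz and Srikant~\cite{ES}. From~\cite{CBMSW} we retain the use of the Poisson equation for this model, the localization in a tube around the limit, and the absorption of a linear term by a large negative quadratic one (their Lemma~6.1). Our contribution is the explicit corrector, the choice of Lyapunov function and the exact drift identity~\eqref{eq:identity}. The explicit corrector is particular to the complete graph, whereas the averaging method of~\cite{CBMSW} also applies to other graphs.

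\subsection{Organization of the paper}

Section~\ref{sec:model} contains the model and the theorem. Section~\ref{sec:notation} sets up notation and states the two computations, which are carried out in Sections~\ref{sec:homo} and~\ref{sec:ssc}. Section~\ref{sec:proof} concludes the proof. Section~\ref{sec:ext}, on which the proof does not depend, treats $a\ge1/2$.

\section{Model description and main result}\label{sec:model}

\subsection{Model description}

Let $V=\{1,\dots,n\}$ and $a>0$. The state of the network is a pair $(Q,\sigma)$. Here $Q\in\N^V$ lists the queue lengths, and the schedule $\sigma\in V\cup\{0\}$ is the active node, with $\sigma=0$ when the channel is idle. For $v\in V$ we write $\sigma_v=1$ if $\sigma=v$ and $\sigma_v=0$ otherwise, and $e^v$ is the $v$th unit vector. Given arrival rates $(\lambda_v)$, the pair $(Q,\sigma)$ is the Markov process with the following transitions, for $v\in V$:
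\[
\begin{array}{lll}
Q\to Q+e^v & \text{at rate } \lambda_v, &\\[2pt]
Q\to Q-e^v & \text{at rate } 1, & \text{if } \sigma=v \text{ and } Q_v>0,\\[2pt]
\sigma\to v & \text{at rate } (1+Q_v)^a/\bigl(1+(1+Q_v)^a\bigr), & \text{if } \sigma=0,\\[2pt]
\sigma\to 0 & \text{at rate } 1/\bigl(1+(1+Q_v)^a\bigr), & \text{if } \sigma=v.
\end{array}
\]

\subsection{Near-critical regime and scaling}

For $x\in\R^V$ let $s(x)=\sum_v x_v$, and let $|x|$ be the Euclidean norm. Fix $\gamma\in\R^V$ and $\lambda^\infty\in(0,\infty)^V$ with $s(\lambda^\infty)=1$. (All coordinates of $\lambda^\infty$ are positive in~\cite{CBMSW} as well: the constant that keeps the queues away from $0$ there is a multiple of $\min_v(\lambda^\infty_v)^{1/a}$.) For large $N$ we take the arrival rates
\begin{equation}\label{eq:rates}
\lambda^N=\lambda^\infty-\varepsilon\gamma,\qquad \varepsilon=N^{-a},
\end{equation}
and we set
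\[
Q^N(t)=\frac1N\,Q(N^{1+a}t),\qquad \sigma^N(t)=\sigma(N^{1+a}t),\qquad t\ge0.
\]

\subsection{Main result}

Define
\[
\mu=\Bigl(\sum_{v\in V}(\lambda^\infty_v)^{1/a}\Bigr)^{a},\qquad
c_v=\Bigl(\frac{\lambda^\infty_v}{\mu}\Bigr)^{1/a},\qquad
I=\bigl\{x\in\R_+^V: x_v=c_v\,s(x)\text{ for all }v\bigr\},
\]
and note that $s(c)=1$. Given $q^0\in I\setminus\{0\}$, consider the ODE
\begin{equation}\label{eq:ode}
\dot S=\mu S^{-a}-s(\gamma),\qquad S(0)=s(q^0).
\end{equation}
Its right-hand side is smooth on $(0,\infty)$, positive near $0$ and bounded on $[1,\infty)$. It therefore has a unique solution $S$, which is positive and smooth on $[0,\infty)$. The function $q(t)=S(t)\,c$ is the only $I$-valued function with $s\circ q=S$, and $q(0)=q^0$. The following statement is the main theorem of~\cite{CBMSW}.

\begin{thm}\label{thm:main}
Assume that:
\begin{itemize}
\item $a<1/2$;
\item the arrival rates are given by~\eqref{eq:rates};
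\item $Q^N(0)\Rightarrow q^0$ with $q^0\in I\setminus\{0\}$, the initial schedule being arbitrary.
\end{itemize}
Then $Q^N\Rightarrow q$ uniformly on compact time sets. That is, $\sup_{t\le T}|Q^N(t)-q(t)|\to0$ in probability for every $T>0$.
\end{thm}

\subsection{Intuition and discussion}

The following informal picture guides the proof. Measure queue $v$ by its \emph{level} $r_v=x_v/c_v$, where $x$ is the vector of scaled queue lengths, so that $I$ is the set where all levels agree. There is a reference level $R$, depending on $x$, such that the average service rate of node $v$ is $\lambda^\infty_v(r_v/R)^a$ and the channel is idle a fraction $\varepsilon\mu R^{-a}$ of the time. The first fact pulls every level toward $R$ at speed $N^a$. The second makes the total backlog move at speed $\mu R^{-a}-s(\gamma)$, which is a decreasing function of $R$. Neither effect pushes the levels away from $S(t)$, and this suggests following the quantity $\sum_v c_v(r_v-S(t))^2$.

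\section{Notation and main steps of the proof}\label{sec:notation}

\subsection{Notation}

\subsubsection{Localization, constants}

It is convenient to work with $X^N_v=Q^N_v+1/N$, for which $(1+Q_v)^a$ becomes $(X^N_v)^a/\varepsilon$. It suffices to prove the theorem for $X^N$. Fix $T>0$, let $m=\min_{t\le T}\min_v q_v(t)>0$, and consider the tubes
\[
U=\{(t,x): 0\le t\le T,\ |x-q(t)|\le m/4\},\qquad
U^+=\{(t,x): 0\le t\le T,\ |x-q(t)|\le m/2\}.
\]
We assume that $N\ge\max(1,4/m)$. Then no queue is empty in $U$, since $Nx_v\ge3$ there, and $(t,y)\in U^+$ whenever $(t,x)\in U$ and $|y-x|\le1/N$. On $U^+$ the coordinates $x_v$ stay in a compact subset of $(0,\infty)$.

The letters $C$ and $\kappa$ stand for positive constants. These, and the constants in $O(\cdot)$, may depend on $a,n,\lambda^\infty,\gamma,q^0,T$ and on the test function at hand, but not on $N$, $t$, $x$ or $\sigma$. We write $\partial_v=\partial/\partial x_v$, and $\nabla$ is the gradient in $x$.

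\subsubsection{Generators}

At states with no empty queue, the generator of $(X^N,\sigma^N)$ is $L^N=\Ls+\Lf$, with slow part
\[
\Ls F(x,\sigma)=N^{1+a}\sum_{v\in V}\Bigl(\lambda^N_v\bigl[F(x+\tfrac{e^v}{N},\sigma)-F(x,\sigma)\bigr]+\sigma_v\bigl[F(x-\tfrac{e^v}{N},\sigma)-F(x,\sigma)\bigr]\Bigr)
\]
and fast part
\begin{align*}
\Lf F(x,v)&=N^{1+a}\,\frac{\varepsilon}{\varepsilon+x_v^a}\,\bigl[F(x,0)-F(x,v)\bigr],\qquad v\in V,\\
\Lf F(x,0)&=N^{1+a}\sum_{v\in V}\frac{x_v^a}{\varepsilon+x_v^a}\,\bigl[F(x,v)-F(x,0)\bigr].
\end{align*}
The average service rates for frozen queue lengths are
\[
\pi_v=\frac{x_v^a}{Z},\qquad\text{where } Z=\varepsilon+\sum_{u\in V}x_u^a.
\]
For a smooth function $f(t,x)$ we define its \emph{averaged drift}
\[
A^Nf=\partial_tf+\sum_{v\in V}b_v\,\partial_vf,\qquad\text{where } b_v=N^a(\lambda^N_v-\pi_v),
\]
and its \emph{corrector}
\begin{equation}\label{eq:corrector}
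\phi_f(t,x,0)=0,\qquad
\phi_f(t,x,v)=N^{a-1}(\varepsilon+x_v^a)\Bigl(\sum_{u\in V}\pi_u\,\partial_uf-\partial_vf\Bigr),\quad v\in V.
\end{equation}
The dependence of $Z$, $\pi_v$ and $b_v$ on $x$ and $N$, and of $\phi_f$ on $N$, is left implicit.

\subsection{Main steps}

The first step shows that, once $f$ is corrected, its true drift is its averaged drift up to a small error.

\begin{prop}\label{prop:homo}
Let $f$ be a smooth function on $[0,T]\times\R^V$ that does not depend on $N$. Then $\phi_f=O(N^{a-1})$ on $U^+$. Moreover, on $U$ and for every schedule $\sigma$,
\[
(\partial_t+L^N)(f+\phi_f)=A^Nf+\Ls\phi_f+O(N^{a-1})
\qquad\text{and}\qquad \Ls\phi_f=O(N^{2a-1}).
\]
\end{prop}

The second step bounds the averaged drift of the Lyapunov function
\[
D(t,x)=\frac12\sum_{v\in V}\frac{(x_v-q_v(t))^2}{c_v}.
\]

\begin{prop}\label{prop:drift}
On $U$ we have $A^ND\le CN^{-a}$.
\end{prop}

Both propositions hold for every $a>0$. The third step is to apply Dynkin's formula to $D+\phi_D$.

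\section{Control of homogenization}\label{sec:homo}

\begin{proof}[Proof of Proposition~\ref{prop:homo}]
Write $g=\sum_u\pi_u\,\partial_uf$. By~\eqref{eq:corrector} and $\varepsilon=N^{-a}$,
\[
\Lf\phi_f(t,x,v)=N^a(\partial_vf-g),\qquad v\in V,
\]
and
\[
\Lf\phi_f(t,x,0)=N^{2a}\sum_{v\in V}x_v^a\,(g-\partial_vf)=N^{2a}\bigl((Z-\varepsilon)g-Zg\bigr)=-N^ag.
\]
In other words, $\phi_f$ solves the Poisson equation
\[
\Lf\phi_f=N^a\sum_{v\in V}(\sigma_v-\pi_v)\,\partial_vf.
\]
On the other hand $\Lf f=0$, and Taylor's formula gives
\[
\Ls f=N^a\sum_{v\in V}(\lambda^N_v-\sigma_v)\,\partial_vf+O(N^{a-1}).
\]
The terms in $\sigma_v$ cancel when the last two displays are added, so that
\[
(\partial_t+L^N)(f+\phi_f)=A^Nf+\Ls\phi_f+\partial_t\phi_f+O(N^{a-1}).
\]
On $U^+$ the coordinates of $x$ are bounded above and away from $0$, and $0<\varepsilon\le1$. Hence~\eqref{eq:corrector} shows that $\phi_f$, $\partial_t\phi_f$ and $\nabla\phi_f$ are $O(N^{a-1})$ there. Finally, $\Ls$ makes jumps of size $1/N$ at total rate $O(N^{1+a})$, so on $U$
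\begin{equation}\label{eq:slow}
|\Ls\phi_f(t,x,\sigma)|\le CN^a\sup_{|y-x|\le1/N}|\nabla\phi_f(t,y,\sigma)|\le CN^{2a-1}.
\end{equation}
This completes the proof.
\end{proof}

\section{State space collapse and drift of the Lyapunov function}\label{sec:ssc}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Let $r_v=x_v/c_v$ and $R=(\mu Z)^{1/a}$. On $U$ these numbers lie in a compact subset of $(0,\infty)$ that does not depend on $N$. Since $\mu c_v^a=\lambda^\infty_v$ we have $\pi_v=\lambda^\infty_v r_v^a/R^a$, and therefore
\[
b_v=-N^a\lambda^\infty_vR^{-a}\,(r_v^a-R^a)-\gamma_v.
\]
The derivative of $r\mapsto r^a$ is bounded below on that compact set, so
\begin{equation}\label{eq:restoring}
b_v\,(r_v-R)\le-\kappa N^a(r_v-R)^2+C|r_v-R|.
\end{equation}
Since $1-\sum_v\pi_v=\varepsilon/Z$, we also have
\begin{equation}\label{eq:sum}
\sum_{v\in V}b_v=\frac1Z-s(\gamma)=\mu R^{-a}-s(\gamma).
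\end{equation}

Now $\partial_vD=r_v-S$ and $\partial_tD=-\dot S\sum_vc_v(r_v-S)$, which gives
\[
A^ND=\sum_{v\in V}(b_v-c_v\dot S)(r_v-S).
\]
Write $r_v-S=(r_v-R)+(R-S)$. By~\eqref{eq:sum}, \eqref{eq:ode} and $s(c)=1$ we have $\sum_v(b_v-c_v\dot S)=\mu(R^{-a}-S^{-a})$, whence
\begin{equation}\label{eq:identity}
A^ND=\sum_{v\in V}(b_v-c_v\dot S)(r_v-R)+\mu\,(R-S)(R^{-a}-S^{-a}).
\end{equation}
The last term is nonpositive because $r\mapsto r^{-a}$ decreases. By~\eqref{eq:restoring} and the boundedness of $\dot S$ on $[0,T]$, each term of the sum is at most
\[
\sup_{y\ge0}\,\bigl(Cy-\kappa N^ay^2\bigr)=\frac{C^2}{4\kappa}\,N^{-a}.\qedhere
\]
\end{proof}

\section{Proof of main result}\label{sec:proof}

Fix $0<\delta\le m/4$ and let
\[
\tau=\inf\{t\ge0:|X^N(t)-q(t)|\ge\delta\}.
\]
Suppose first that the initial state is deterministic, with $|X^N(0)-q^0|<\delta$. The point $(t,X^N(t))$ belongs to $U$ for $t<\tau\wedge T$ and to $U^+$ for $t=\tau\wedge T$. In particular the stopped process ranges over a finite set of states, and Dynkin's formula applies to $F=D+\phi_D$:
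\[
\E\,F\bigl(\tau\wedge T,X^N(\tau\wedge T),\sigma^N(\tau\wedge T)\bigr)
=F\bigl(0,X^N(0),\sigma^N(0)\bigr)+\E\int_0^{\tau\wedge T}(\partial_t+L^N)F\bigl(t,X^N(t),\sigma^N(t)\bigr)\,\mathrm{d}t.
\]
By Propositions~\ref{prop:homo} and~\ref{prop:drift}, the integrand is at most $C(N^{-a}+N^{2a-1})$, and $|F-D|\le CN^{a-1}$ on $U^+$. Therefore
\[
\E\,D\bigl(\tau\wedge T,X^N(\tau\wedge T)\bigr)\le D\bigl(0,X^N(0)\bigr)+C\bigl(N^{-a}+N^{2a-1}\bigr).
\]
We have $\frac12|x-q(t)|^2\le D(t,x)\le C|x-q(t)|^2$, and by right-continuity $|X^N(\tau)-q(\tau)|\ge\delta$ on the event $\{\tau\le T\}$. Markov's inequality thus yields
\begin{equation}\label{eq:final}
\P\Bigl(\sup_{t\le T}|X^N(t)-q(t)|>\delta\Bigr)\le\P(\tau\le T)\le\frac{C}{\delta^2}\Bigl(|X^N(0)-q^0|^2+N^{-a}+N^{2a-1}\Bigr).
\end{equation}

For a random initial state, condition on $(X^N(0),\sigma^N(0))$ and apply~\eqref{eq:final} on the event $\{|X^N(0)-q^0|<\eta\}$, where $0<\eta<\delta$. The probability of this event tends to $1$. Since $a<1/2$, we obtain
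\[
\limsup_{N\to\infty}\,\P\Bigl(\sup_{t\le T}|X^N(t)-q(t)|>\delta\Bigr)\le\frac{C\eta^2}{\delta^2}.
\]
Letting $\eta\to0$ proves Theorem~\ref{thm:main}.\qed

\section{Extensions}\label{sec:ext}

\subsection{The range $1/2\le a<1$}

Section~8.1 of~\cite{CBMSW} asks whether the theorem remains true for $1/2<a<1$. In the proof above, the only obstacle is the term $\Ls\phi_D=O(N^{2a-1})$. It comes from the part of $D$ that measures the distance to $I$, and it can be removed by raising that part to a high power.

\begin{thm}\label{thm:ext}
The conclusion of Theorem~\ref{thm:main} also holds for $1/2\le a<1$.
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{sec:ssc} and abbreviate $s=s(x)=\sum_vc_vr_v$. Then $D=k+h$ with
\[
k=\frac12(s-S)^2,\qquad h=\frac12\sum_{v\in V}c_v(r_v-s)^2=\min_{y\in\R}\,\frac12\sum_{v\in V}c_v(r_v-y)^2.
\]
Fix an integer $p>a/(1-a)$, so that $p\ge2$, and let $f=k+h^p$. We claim that there is a sequence $\theta_N\to0$ such that, on $U$ and for every schedule,
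\begin{equation}\label{eq:claim}
(\partial_t+L^N)(f+\phi_f)\le\theta_N.
\end{equation}

\emph{Averaged drift.} We have $R^a=\mu\varepsilon+\sum_v\lambda^\infty_vr_v^a$ and $|r_v-s|\le C\sqrt h$, so $|R^{-a}-s^{-a}|\le C(\sqrt h+\varepsilon)$. By~\eqref{eq:sum} and~\eqref{eq:ode},
\[
A^Nk=\mu(s-S)(R^{-a}-S^{-a})\le\mu(s-S)(R^{-a}-s^{-a})\le C(\sqrt h+\varepsilon).
\]
Next, $\partial_vh=r_v-s$ and $h\le\sum_v(r_v-R)^2$. Hence~\eqref{eq:restoring} and~\eqref{eq:sum} give
\[
A^Nh=\sum_{v\in V}b_v(r_v-R)+(R-s)\sum_{v\in V}b_v\le-\kappa N^ah+C,
\]
and $A^N(h^p)=p\,h^{p-1}A^Nh$ because $A^N$ is a first-order operator.

\emph{Corrector.} By linearity $\phi_f=\phi_k+\phi_{h^p}$. All the derivatives $\partial_vk$ equal $s-S$, so
\[
\phi_k(t,x,v)=-\frac1N\,\frac{(\varepsilon+x_v^a)(s-S)}{Z},\qquad v\in V.
\]
The first inequality in~\eqref{eq:slow} then gives $\Ls\phi_k=O(N^{a-1})$. Since $|\nabla h|^2\le Ch$, the first and second derivatives of $h^p$ are $O(h^{p-1})$ on $U^+$, and so $|\nabla\phi_{h^p}|\le CN^{a-1}h^{p-1}$ there. The function $\sqrt h$ is a seminorm in $x$, hence Lipschitz, so $h(y)^{p-1}\le C(h(x)^{p-1}+N^{-2})$ whenever $|y-x|\le1/N$. Using~\eqref{eq:slow} again,
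\[
|\Ls\phi_{h^p}|\le CN^{2a-1}\bigl(h^{p-1}+N^{-2}\bigr).
\]

\emph{Conclusion.} Insert these bounds in Proposition~\ref{prop:homo}. As $1/2\le a<1$, we have $1\le N^{2a-1}$, and both $\varepsilon$ and $N^{2a-3}$ are at most $N^{a-1}$. Since $p\ge2$, we get
\[
(\partial_t+L^N)(f+\phi_f)\le\bigl(CN^{2a-1}h^{p-1}-\kappa N^ah^p\bigr)+\bigl(C\sqrt h-\kappa N^ah^p\bigr)+CN^{a-1}.
\]
The first bracket is positive only if $h\le CN^{a-1}$, so it is at most $CN^{a-p(1-a)}$. The second is positive only if $\sqrt h\le CN^{-a/(2p-1)}$, so it is at most $CN^{-a/(2p-1)}$. By the choice of $p$, this proves~\eqref{eq:claim}.

We now repeat Section~\ref{sec:proof} with $f$ in place of $D$. If $|x-q(t)|\ge\delta$, then $k+h\ge\delta^2/2$, and so $f\ge\beta:=\min\{\delta^2/4,(\delta^2/4)^p\}$. Dynkin's formula and~\eqref{eq:claim} therefore give, for deterministic initial states with $|X^N(0)-q^0|<\delta$,
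\[
\beta\,\P(\tau\le T)\le f\bigl(0,X^N(0)\bigr)+T\theta_N+CN^{a-1}.
\]
Since $f$ is continuous and $f(0,q^0)=0$, conditioning on the initial state finishes the proof as before.
\end{proof}

\subsection{The range $a\ge1$}

It is observed in~\cite{CBMSW,Castiel} that the separation of time scales is only to be expected for $a<1$. The following argument shows that Theorem~\ref{thm:ext} cannot be extended further.

\begin{rmq}\normalfont
Let $n\ge2$, $a\ge1$, $\sigma(0)=1$ and $\delta=q^0_1/2$. With probability tending to $1$, we have $Q_1\ge\delta N/2$ throughout the unscaled time interval $[0,\delta N]$, because packets leave at rate at most $1$. As long as this bound holds, node $1$ deactivates at rate at most $2/(\delta N)$. It thus stays active on the whole interval with probability at least $e^{-2}-o(1)$. In that case node $2$ is not served, while it receives $(\lambda^\infty_2\delta+o(1))N$ packets with high probability. So with probability bounded away from $0$, the process $Q^N_2$ increases by at least $\lambda^\infty_2\delta/2$ within a scaled time $\delta N^{-a}\to0$. This rules out uniform convergence to a continuous function.
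\end{rmq}

\end{document}
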